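\documentclass[a4paper,10pt,onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mdframed}

\newcommand{\To}{\Rightarrow}
\newcommand{\vc}{\mathbin{\bullet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\app}{\mathsf{eval}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\pair}{\mathsf{tup}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\co}{\mathsf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ctup}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
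\newcommand{\lang}{\Lambda_{\mathrm{ps}}^{\times,\to}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\title{A short proof of freeness for the type theory\\
of cartesian closed bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{IEEEkeywords}
cartesian closed bicategories, internal languages, explicit substitution,
free models, icons
\end{IEEEkeywords}

\begin{abstract}
We give a short, self-contained proof of freeness for the syntactic model of
Fiore and Saville's type theory for cartesian closed bicategories. An
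interpretation of the signature in any cartesian closed bicategory extends to a
strict cartesian closed pseudofunctor, and this extension is unique up to a
unique compatible isomorphism. The original theorem asserts uniqueness on the
nose. We show by example that this clause is false as printed, and recover it in
two ways: by normalising the pseudofunctor, and by passing to a biequivalent
sub-bicategory of terms. The proof treats products and exponentials together,
using only that their elimination rules define equivalences of hom-categories.
\end{abstract}

\section{Introduction}

\emph{Cartesian closed bicategories} have products and exponentials whose
universal properties are equivalences of hom-categories. Generalised
species~\cite{FGHW} and operads with their bimodules~\cite{GJ} are examples. For
cartesian closed categories, the simply-typed lambda calculus is an
\emph{internal language}: its terms form the free model~\cite{LS}. Fiore and
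Saville~\cite{FS} introduced a calculus $\lang$ of types, terms and rewrites to
play this role one dimension up. Writing $\cS$ for its syntactic model on a
signature $\cG$, their main theorem~\cite[\S IX]{FS} is the following assertion.
\begin{quote}
$(\ast)$ If $\cC$ is a 2-category with 2-categorical products and
pseudo-exponentials, each interpretation of $\cG$ in $\cC$ that respects the
type formers extends to exactly one strict cartesian closed pseudofunctor
$\cS\to\cC$.
\end{quote}

In this paper we correct $(\ast)$ and give a direct proof. A correction is
unavoidable, because the words `exactly one' are false as they stand
(Example~\ref{ex:counter}). Theorem~\ref{thm:main} shows that a strict extension
exists for \emph{every} cartesian closed bicategory $\cC$, and that any two
extensions are related by a unique compatible isomorphism. It also shows that,
under the hypotheses of $(\ast)$, exactly one extension satisfies a normalisation
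condition, namely the semantics given in~\cite{FS}. Moreover $(\ast)$ holds
verbatim, for all cartesian closed bicategories, once $\cS$ is cut down to a
biequivalent sub-bicategory (Corollary~\ref{cor:free}).

\subsection{Syntactic models and 2-dimensional freeness}

The extended abstract~\cite{FS} states $(\ast)$ without proof, and reaches general
bicategories through Power's coherence theorem for bilimits~\cite{Power}. The
closest work to ours, and the only full proof of freeness we know, is Saville's
thesis~\cite[Chapters~4--5]{Saville}. It develops a theory of cartesian and
cartesian closed \emph{biclones}, and obtains uniqueness up to pseudonatural
equivalence, together with a biequivalence between the syntactic model and the
free cartesian closed bicategory. We believe the obstruction to strict
uniqueness is already noted there, and claim no priority for it.

Our tools are known. The semantics of substitution is that of~\cite{FS,Saville},
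and the isomorphisms between extensions are Lack's \emph{icons}~\cite{Lack}.
Comparing two morphisms by lifting structure to an object of isomorphisms
between their values is a standard device of 2-dimensional monad
theory~\cite{BKP}. Related inductions on syntax occur in the work of Castellan,
Clairambault \& Dybjer~\cite{CCD} and of Schaefer, He \& New~\cite{SHN}.

\subsection{The argument for $\lang$}

The rules for each type former say that an \emph{elimination} functor is an
equivalence, and name a preimage for each object (Section~\ref{sec:syntax}). To
interpret the calculus it is therefore enough to see that the semantic
eliminations are equivalences. Any choice of preimages is then sound, and we
use this freedom to make the interpretation strict (Section~\ref{sec:exist}).

To compare two interpretations, we let contexts form a bicategory and build an
icon by recursion on terms (Section~\ref{sec:unique}). A single cancellation
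lemma for fully faithful functors defines its components on lists, tuples and
abstractions, and also proves their naturality. We need no theory of biclones,
no pseudonatural transformations or modifications, and no strictification of
products or exponentials. The only coherence diagrams checked by calculation are
the two in Lemma~\ref{lem:subst}.

\section{Cartesian closed bicategories}

In a bicategory~\cite{Benabou} we write $\vc$ and $\circ$ for vertical and
horizontal composition, and $\ba:(k\circ g)\circ f\To k\circ(g\circ f)$,
$\bl:\Id\circ f\To f$ and $\br:f\circ\Id\To f$ for the structural isomorphisms.
A pseudofunctor has constraints $\phi:Fg\circ Ff\To F(g\circ f)$ and
$\psi:\Id\To F\Id$, and is \emph{strict} if these are identities. Every bicategory
is biequivalent to a 2-category~\cite{MP}, so $\ba,\bl,\br$ may be suppressed when
checking equations. In particular one has Kelly's identities~\cite{Kelly}
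\begin{equation}\label{eq:kelly}
\bl_{\Id}=\br_{\Id},\qquad \bl_{g\circ f}\vc\ba_{\Id,g,f}=\bl_g\circ f .
\end{equation}

\begin{defn}[\cite{Lack}]
Let $F,F'$ be pseudofunctors that agree on objects. An (invertible) \emph{icon}
$\theta:F\To F'$ is a family of invertible 2-cells $\theta_f:Ff\To F'f$, natural in
$f$, with $\theta_{g\circ f}\vc\phi=\phi'\vc(\theta_g\circ\theta_f)$ and
$\theta_{\Id}\vc\psi=\psi'$. All our icons are invertible.
\end{defn}

\begin{remark}\label{rem:transpose}
If a functor $E$ is fully faithful and $\epsilon:Ev\to t$ is invertible, every
$\alpha:Eu\to t$ has a unique \emph{transpose} $\alpha^\dagger:u\to v$ with
$\epsilon\vc E\alpha^\dagger=\alpha$, and $\alpha^\dagger$ is invertible if $\alpha$ is.
Conversely, suppose that each $t$ has an arrow $\epsilon_t:EIt\to t$ admitting unique
transposes. Then $I$ extends to a right adjoint of $E$ with counit $\epsilon$ and unit
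$(\id_{Eu})^\dagger$~\cite[\S IV.1]{CWM}, so $E$ is an equivalence if both are
invertible. Thus an adjoint equivalence amounts to an equivalence $E$ and a choice
of isomorphisms $EIt\cong t$.
\end{remark}

\begin{defn}
A \emph{CC-bicategory} is a bicategory $\cC$ with the following data.
\begin{enumerate}
\item Objects $\Pi_n(A_1,\dots,A_n)$, for $n\geq0$, and 1-cells $\pi_k$ such that each
functor $(\pi_k\circ-)_k:\cC(X,\Pi_n(A_\bullet))\to\prod_k\cC(X,A_k)$ is an
equivalence; and chosen isomorphisms $\varpi^{(k)}:\pi_k\circ\tup{f_\bullet}\To f_k$.
\item Objects $B^A$ and 1-cells $\eval:B^A\times A\to B$ such that each functor
$\eval\circ(-\times A):\cC(X,B^A)\to\cC(X\times A,B)$ is an equivalence; and chosen
isomorphisms $\epsilon_g:\eval\circ(\lambda g\times A)\To g$.
\end{enumerate}
Here $f\times A:=\tup{f\circ\pi_1,\Id\circ\pi_2}$. A \emph{cartesian 2-category with
pseudo-exponentials} is a CC-bicategory that is a 2-category, in which the functors
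in (1) are isomorphisms and the $\varpi^{(k)}$ are identities. A \emph{strict
CC-pseudofunctor} is a strict pseudofunctor preserving $\Pi_n$, $\pi_k$, $\tup{-}$,
$\varpi$, exponential objects, $\eval$, $\lambda$ and $\epsilon$ on the nose.
\end{defn}

The definition in~\cite{FS} also lists comparison equivalences for products and
exponentials. In the strict case these are prescribed, so we omit them.

\section{The type theory $\lang$}\label{sec:syntax}

We recall the calculus of~\cite{FS}, grouping its rules so that the two type
formers share one pattern. Types are generated from a set of base types by
$\Pi_n(A_1,\dots,A_n)$ and $B^A$. The signature $\cG$ is a \emph{2-graph} whose nodes
are the types: it has \emph{edges} $c:A\to B$, and \emph{surfaces} $\sigma:c\To c'$
between parallel edges. We work up to renaming of variables, so a context
$\Gamma$ is a list of types $A_1,\dots,A_n$ with variables $x_1,\dots,x_n$. Terms
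are annotated so as to have unique derivations, and are given in
Figure~\ref{fig:terms}. Substitution $t\{u_1,\dots,u_n\}$ is a term former. We
write $t\{u\}$ when $u$ is a list.

\begin{figure}[h]
\begin{mdframed}
\[
\Gamma\vdash x_k:A_k\qquad\quad A\vdash c:B\qquad\quad
\Pi_n(A_\bullet)\vdash\pi_k:A_k\qquad\quad B^A,A\vdash\app:B
\]
\[
\frac{\Gamma\vdash t:B\quad(\Delta\vdash u_i:A_i)_{i\leq n}}
     {\Delta\vdash t\{u_1,\dots,u_n\}:B}\qquad
\frac{(\Delta\vdash t_i:A_i)_{i\leq n}}
     {\Delta\vdash\pair(t_1,\dots,t_n):\Pi_n(A_\bullet)}\qquad
\frac{\Gamma,A\vdash t:B}{\Gamma\vdash\lambda x_{n+1}.t:B^A}
\]
\caption{Terms, for $\Gamma=A_1,\dots,A_n$. Those in the first row are called
\emph{atoms}.}\label{fig:terms}
\end{mdframed}
\end{figure}

Rewrites include the surfaces of $\cG$, identities $\id_t$ (often written $t$),
composites $\tau'\vc\tau$ and substitutions $\tau\{\sigma_1,\dots,\sigma_n\}$. There are
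also \emph{structural} rewrites
\[
\iota_t:t\To t\{x_\bullet\},\qquad \varrho^{(k)}_u:x_k\{u\}\To u_k,\qquad
\assoc_{t,u,v}:t\{u\}\{v\}\To t\{u_\bullet\{v\}\},
\]
with formal inverses. Each type former has an \emph{elimination} $E$, defined on
terms and on rewrites, and an \emph{introduction} $I$, defined on terms:
\begin{align*}
E_\times u&:=(\pi_1\{u\},\dots,\pi_n\{u\}), &
I_\times(t_\bullet)&:=\pair(t_\bullet),\\
E_\to u&:=\app\{u\{x_1,\dots,x_n\},x_{n+1}\}, & I_\to t&:=\lambda x_{n+1}.t .
\end{align*}
For each pair $(E,I)$ there are rewrites $\co_t:EIt\To t$, a rewrite
$\alpha^\dagger:u\To It$ for every $\alpha:Eu\To t$, and formal inverses of $\co_t$ and
of $\eta_u:=(\id_{Eu})^\dagger$. For products, $t$, $\alpha$ and $\co_t$ are lists, and
the entries of $\co_t$ are written $\varpi^{(k)}$.

Rewrites are identified by the least congruence for which the following hold.
\begin{itemize}
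\item[(E1)] The terms $\Gamma\vdash t:B$ and their rewrites form a category
$\Tm(\Gamma;B)$, and substitution is a functor of all its arguments.
\item[(E2)] The structural rewrites are natural, and inverse to their formal
inverses.
\item[(E3)] The triangle and pentagon laws hold:
\begin{gather*}
t\{\varrho^{(\bullet)}_u\}\vc\assoc_{t,x,u}\vc\iota_t\{u\}=\id,\\
t\{\assoc_{u_\bullet,v,w}\}\vc\assoc_{t,u\{v\},w}\vc\assoc_{t,u,v}\{w\}
=\assoc_{t,u,v\{w\}}\vc\assoc_{t\{u\},v,w}.
\end{gather*}
\item[(E4)] One has $\co_t\vc E\alpha^\dagger=\alpha$ and
$(\co_t\vc E\gamma)^\dagger=\gamma$, and $\co_t,\eta_u$ are inverse to their formal
inverses.
\end{itemize}
By (E4) and Remark~\ref{rem:transpose}, $E_\times$ and $E_\to$ are equivalences.

\begin{defn}
A rewrite is \emph{cartesian} if it can be built without surfaces and without the
rewrite formers for exponentials.
\end{defn}

The preimage of $\delta:E_\times u\To E_\times v$ is $\eta_v^{-1}\vc\delta^\dagger$, which
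is cartesian if $\delta$ is. By induction every cartesian rewrite has a cartesian
inverse: that of $\alpha^\dagger$ is the preimage of $\alpha^{-1}\vc\co_t$.

\subsection{The syntactic model for $\lang$}

\begin{constr}
The bicategory $\cT$ has contexts as objects, and
$\cT(\Gamma,(B_1,\dots,B_l)):=\prod_j\Tm(\Gamma;B_j)$. Composition is
$t\circ u:=(t_j\{u\})_j$, identities are lists of variables, and $\ba,\bl,\br$ have
entries $\assoc,\varrho,\iota^{-1}$. The bicategory axioms are (E1)--(E3). The
\emph{syntactic model} $\cS$ is the full sub-bicategory on the unary contexts, and
$\inc:\cG\to\cS$ is the inclusion.
\end{constr}

For $\Gamma=A_1,\dots,A_n$ put $p_\Gamma:=(\pi_1,\dots,\pi_n):\Pi_n(A_\bullet)\to\Gamma$
and $q_\Gamma:=\pair(x_\bullet)$. Then $p\circ-$ is $E_\times$, and we have
$\co:p\circ q\cong\Id$. Define $\Id\cong q\circ p$ as the preimage under $p\circ-$ of
\[
p\circ\Id\cong\Id\circ p\cong(p\circ q)\circ p\cong p\circ(q\circ p).
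\]
One triangle law holds by construction, and the other follows by invertibility.
So $p,q$ form an adjoint equivalence with cartesian unit and counit.

\begin{lemma}\label{lem:S}
$\cS$ is a CC-bicategory.
\end{lemma}
\begin{proof}
Products are given by $\pi_k$, $\pair$ and $\varpi$, since $E_\times$ is an
equivalence. For exponentials put $\ev:=\app\circ p_{B^A,A}=\app\{\pi_1,\pi_2\}$. Let
$p,q$ be the 1-cells for the context $X,A$. For $u:X\to B^A$, the structural rewrites
and $\varpi$ give a cartesian isomorphism, natural in $u$,
\[
\kappa_u:\ \ev\circ(u\times A)\cong\app\circ(u\circ\pi_1,\pi_2)
\cong\big(\app\circ(u\circ x_1,x_2)\big)\circ p=(E_\to u)\circ p .
\]
As $E_\to$ and $-\circ p$ are equivalences, so is $\ev\circ(-\times A)$. For
$t:X\times A\to B$ choose
\begin{equation}\label{eq:counit}
\cur(t):=I_\to(t\circ q),\qquad
\epsilon_t:=\beta_t\vc(\co_{t\circ q}\circ p)\vc\kappa_{\cur(t)},
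\end{equation}
where $\beta_t:(t\circ q)\circ p\cong t$ is the cartesian rewrite induced by
$q\circ p\cong\Id$.
\end{proof}

These are the usual choices, left implicit in~\cite{FS}. Below we use nothing about
$\kappa$ and $\beta$ except that they are cartesian.

\begin{constr}
Define $Q:\cT\to\cS$ on objects by $Q\Gamma:=\Pi_n(A_\bullet)$ if $n\neq1$, and
$Q\Gamma:=A_1$ if $n=1$. On 1-cells $t:\Gamma\to\Delta$, and likewise on 2-cells, put
$Qt:=q_\Delta\circ(t\circ p_\Gamma)$, omitting a factor when its context is unary. The
counits $p\circ q\cong\Id$ provide $\phi$ and the units provide $\psi$. The
associativity axiom is interchange, and the unit axioms are the triangle laws. So
$Q$ is a pseudofunctor with cartesian constraints, and it is the identity on $\cS$.
\end{constr}

\section{Existence of strict extensions}\label{sec:exist}

Fix a CC-bicategory $\cC$ and an \emph{interpretation} $h$, that is, a 2-graph
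homomorphism $\cG\to\cC$ with $h\Pi_n(A_\bullet)=\Pi_n(hA_\bullet)$ and
$h(B^A)=(hB)^{hA}$.

\begin{notation}
Put $\sem\Gamma:=h(Q\Gamma)$. This is a product of $hA_1,\dots,hA_n$, whose
projections, tupling and counit we write $\pr_k$, $\ctup{-}$ and $\omega^{(k)}$. For
$n\neq1$ they are $\pi_k$, $\tup{-}$ and $\varpi^{(k)}$. For $n=1$ they are $\Id$, the
identity functor and $\bl$.
\end{notation}

\begin{lemma}\label{lem:subst}
The categories $\cC(\sem\Gamma,hB)$, with variables $\pr_k$ and substitution
$f[g_\bullet]:=f\circ\ctup{g_\bullet}$, carry structural 2-cells satisfying
\textup{(E1)--(E3)}. When all contexts are unary these are $\br^{-1}$, $\bl$ and $\ba$.
\end{lemma}
\begin{proof}
Suppress $\ba,\bl,\br$ and write $\circ$ as juxtaposition. A 2-cell
$\gamma:f\To\ctup{g}$ is determined by its \emph{components}
$\omega^{(k)}\vc\pr_k\gamma$, which may be chosen freely. Let
$\varsigma:\Id\To\ctup{\pr_\bullet}$ have identity components, and let
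$\delta_{g,e}:\ctup{g}e\To\ctup{g_\bullet e}$ have components $\omega^{(k)}_ge$. Both are
invertible, and $\delta$ is natural, as one sees on components. Put
\[
\iota_f:=f\varsigma,\qquad\varrho^{(k)}_g:=\omega^{(k)}_g,\qquad
\assoc_{f,g,g'}:=f\delta_{g,\ctup{g'}} .
\]
Then (E1) and (E2) hold. In the unary case $\varsigma$ and $\delta$ are identities.

The left side of the triangle law is $f$ whiskered with
$\ctup{\omega^{(\bullet)}_g}\vc\delta_{\pr,\ctup g}\vc\varsigma\ctup g$. The $k$th
component of this 2-cell is $\omega^{(k)}_g$, so it is the identity. For the
pentagon put $d:=\ctup{g'}$ and $e:=\ctup{g''}$. Its two sides are $f$ whiskered with
\[
\ctup{g_\bullet\delta_{g',e}}\vc\delta_{gd,e}\vc\delta_{g,d}\,e
\qquad\text{and}\qquad
\delta_{g,\ctup{g'e}}\vc\ctup g\delta_{g',e}.
\]
Their $k$th components are $g_k\delta_{g',e}\vc\omega^{(k)}_gde$ and
$\omega^{(k)}_g\ctup{g'e}\vc\pr_k\ctup g\delta_{g',e}$, which agree by interchange.
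\end{proof}

The laws (E1)--(E3) persist if a substitution functor is replaced by an isomorphic
one and the structural 2-cells are conjugated accordingly. Such a replacement can
move any single value along any isomorphism. For each pair of types $A,B$ we move
the value corresponding to the term $\app\{\pi_1,\pi_2\}$ along $\iota^{-1}$, so that
from now on
\begin{equation}\label{eq:adjust}
\eval[\pi_1,\pi_2]=\eval .
\end{equation}
Unary substitution is unaffected.

\begin{lemma}\label{lem:D}
The functors $D_\times f:=(\pi_k\circ f)_k$ and
$D_\to f:=\eval\big[f[\pr_1,\dots,\pr_n],\pr_{n+1}\big]$ are equivalences. Here
$D_\to:\cC(\sem\Gamma,h(B^A))\to\cC(\sem{\Gamma,A},hB)$.
\end{lemma}
\begin{proof}
For $D_\times$ this holds by definition. The 1-cell
$m:=\tup{\ctup{\pr_1,\dots,\pr_n},\pr_{n+1}}:\sem{\Gamma,A}\to\sem\Gamma\times hA$
compares two products of the same family and commutes with their projections up to
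isomorphism, so it is an equivalence. Finally
$D_\to f\cong\eval\circ(f\times hA)\circ m$, naturally in $f$.
\end{proof}

\begin{propn}\label{prop:exist}
There is a strict CC-pseudofunctor $h^\#:\cS\to\cC$ with $h^\#\circ\inc=h$.
\end{propn}
\begin{proof}
\emph{Terms.} Define $\sem t:\sem\Gamma\to hB$ by recursion. Send the atoms
$x_k,c,\pi_k,\app$ to $\pr_k,hc,\pi_k,\eval$. Put $\sem{t\{u\}}:=\sem t[\sem{u_\bullet}]$
and $\sem{\pair(t_\bullet)}:=\tup{\sem{t_\bullet}}$. For an abstraction $I_\to s$ there
are two cases.
\begin{itemize}
\item[(a)] If $s$ has the form $t\circ q_{X,A}$, so that $I_\to s=\cur(t)$, put
$\sem{I_\to s}:=\lambda\sem t$.
\item[(b)] Otherwise use Lemma~\ref{lem:D} to choose any $\sem{I_\to s}$ together with
an isomorphism $\sem{\co_s}:D_\to\sem{I_\to s}\To\sem s$.
\end{itemize}
By construction $\sem{Eu}=D\sem u$ for both type formers.

\emph{Rewrites.} Interpret surfaces by $h$, and interpret identities, composites,
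substitutions and structural rewrites by Lemma~\ref{lem:subst}. Send $\varpi$ to
$\varpi$, $\alpha^\dagger$ to the transpose of $\sem\alpha$ along $D$, and formal
inverses to inverses. These clauses already interpret every cartesian rewrite, by
an invertible 2-cell. It remains to supply $\sem{\co_s}$ in case (a). The functor
$(-)[\pi_1,\pi_2]$ is isomorphic to the identity, so there is a unique invertible
$\sem{\co_s}:D_\to(\lambda\sem t)\To\sem s$ with
\begin{equation}\label{eq:solve}
\sem{\beta_t}\vc\sem{\co_s}[\pi_1,\pi_2]\vc\sem{\kappa_{\cur(t)}}=\epsilon_{\sem t}.
\end{equation}
The two sides are parallel by~\eqref{eq:adjust}. Now every rewrite has an
interpretation. The laws (E1)--(E3) hold by Lemma~\ref{lem:subst}, and (E4) holds by
Lemma~\ref{lem:D} and Remark~\ref{rem:transpose}.

Let $h^\#$ be the restriction of $\sem-$ to unary contexts. It is a strict
pseudofunctor by Lemma~\ref{lem:subst}, and it extends $h$ and preserves the product
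structure by definition. It preserves evaluation by~\eqref{eq:adjust}, currying by
(a), and $\epsilon$ by~\eqref{eq:counit} and~\eqref{eq:solve}.
\end{proof}

\section{Uniqueness up to isomorphism}\label{sec:unique}

\begin{defn}
An \emph{extension} of $h$ is a pseudofunctor $F:\cS\to\cC$, not necessarily strict,
with $F\circ\inc=h$, $F\pi_k=\pi_k$ and $F\ev=\eval$. An icon between extensions is
\emph{compatible} if its components at the edges of $\cG$, the $\pi_k$ and the $\ev$
are identities.
\end{defn}

Fix extensions $F,F'$ and put $H:=FQ$ and $K:=F'Q$. These are pseudofunctors
$\cT\to\cC$, and both send $\Gamma$ to $\sem\Gamma$.

\begin{defn}
A \emph{marking} of a 1-cell $t$ of $\cT$ is an invertible 2-cell $Ht\To Kt$. A 2-cell
$\tau:t\To t'$ between 1-cells with markings $\theta,\theta'$ is \emph{good} if
$K\tau\vc\theta=\theta'\vc H\tau$. We mark identities by $\psi_K\vc\psi_H^{-1}$, and
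composites of marked 1-cells by $\phi_K\vc(\theta_t\circ\theta_u)\vc\phi_H^{-1}$.
\end{defn}

Two facts are immediate, the first from the pseudofunctor axioms.
\begin{itemize}
\item[(G1)] Good 2-cells include the identities and $\ba,\bl,\br$. They are closed
under $\vc$, $\circ$ and inverses.
\item[(G2)] If $\tau$ is invertible, a marking of either end determines a unique
marking of the other that makes $\tau$ good.
\end{itemize}

We mark the atoms once and for all. Since $Q\app=\ev$, the pseudofunctors $H$ and $K$
agree on $c$, $\pi_k$ and $\app$; mark these by identities. The variable of a unary
context is an identity 1-cell, so it is already marked. In any other context we
have $\varrho^{(k)}:Qx_k\To\pi_k$, and we mark $x_k$ by
$(F'\varrho^{(k)})^{-1}\vc F\varrho^{(k)}$. In every case $Kx_k\cong\pr_k$.

\subsection{Cancellation}

\begin{defn}
An \emph{operation} is a functor $E$ between hom-categories of $\cT$, together with a
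rule turning each marking $\theta$ of $u$ into a marking $E\theta$ of $Eu$. It is
\emph{tracked} by a functor $D$ between the corresponding hom-categories of $\cC$ if
there are isomorphisms $\mu_u:HEu\cong DHu$ and $\nu_u:KEu\cong DKu$, natural in $u$,
such that $E\theta=\nu_u^{-1}\vc D\theta\vc\mu_u$ for all $\theta$.
\end{defn}

Tracking is preserved by composing operations and by replacing $D$ with an
isomorphic functor. If $t$ has marking $\theta_t$, then $t\circ-$ is tracked by
$Kt\circ-$: take $\mu_u=(\theta_t\circ Hu)\vc\phi_H^{-1}$ and $\nu_u=\phi_K^{-1}$, and use
interchange. Similarly $-\circ t$ is tracked by $-\circ Kt$, and the constant
operation at $t$ by the constant functor at $Kt$.

\begin{lemma}\label{lem:cancel}
Let $E_1,\dots,E_n$ be operations with a common domain, tracked by $D_1,\dots,D_n$,
and suppose the functor $(D_1,\dots,D_n)$ is fully faithful. Then
$\theta\mapsto(E_k\theta)_k$ is a bijection from markings of $u$ to families of
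markings of the $E_ku$. A 2-cell $\gamma$ between marked 1-cells is good if and only if
every $E_k\gamma$ is good.
\end{lemma}
\begin{proof}
A fully faithful functor is bijective on the isomorphisms $Hu\to Ku$, which gives
the first claim. For $\gamma:u\To u'$, naturality of $\mu$ and $\nu$ turns the equation
expressing that $E_k\gamma$ is good into
$D_k(K\gamma\vc\theta)=D_k(\theta'\vc H\gamma)$. The second claim follows by
faithfulness.
\end{proof}

We apply this three times: to contexts, to products and to exponentials. Given a
marked list $u=(u_1,\dots,u_n)$, mark each entry $u_k$ by (G2), so that
$\varrho^{(k)}:x_k\circ u\To u_k$ is good.

\begin{lemma}\label{lem:lists}
Markings of a list correspond bijectively to families of markings of its entries,
and a list of rewrites is good if and only if its entries are. Under this bijection:
\begin{enumerate}
\item a marking of a one-entry list corresponds to itself;
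\item the marking of $\Id_\Gamma$ corresponds to those of the variables;
\item the marking of a composite $u\circ v$ corresponds to those of the $u_k\circ v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operations $x_k\circ-$ are tracked by the $\pr_k\circ-$, which together form an
equivalence. Apply Lemma~\ref{lem:cancel}, (G2) and the naturality of $\varrho$. For
(1)--(3) we must see that the $\varrho^{(k)}$ are good for the stated markings. In
the three cases they are
\[
\bl_u,\qquad\br_{x_k},\qquad(\varrho^{(k)}_u\circ v)\vc\ba^{-1},
\]
the last two by taking $k$th entries in~\eqref{eq:kelly}. All are good by (G1).
\end{proof}

Both eliminations are built from marked atoms by composition and the formation of
lists, so they now act on markings.

\begin{lemma}\label{lem:elim}
The conclusions of Lemma~\ref{lem:cancel} hold for $E_\times$ and for $E_\to$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:D} it suffices to track them by $D_\times$ and $D_\to$. The entries
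$\pi_k\circ-$ of $E_\times$ are tracked by $K\pi_k\circ-=\pi_k\circ-$, as required.

Next, if term-valued operations $L_k$ are tracked by functors $D_k$, then their list
$L$ is tracked by $\ctup{D_\bullet(-)}$. Indeed, for $M=H$ and $M=K$ there are natural
isomorphisms
\[
\pr_k\circ MLu\cong M(x_k\circ Lu)\cong ML_ku\cong D_kMu ,
\]
which come from tracking $x_k\circ-$, from the good 2-cell $\varrho^{(k)}$, and from
tracking $L_k$. They carry $\pr_k\circ L\theta$ to $D_k\theta$. So their transposes
$MLu\cong\ctup{D_\bullet Mu}$ are natural and carry $L\theta$ to $\ctup{D_\bullet\theta}$.

Hence the constant list $(x_1,\dots,x_n)$ satisfies
$K(x_1,\dots,x_n)\cong\ctup{\pr_1,\dots,\pr_n}$, and
$E_\to u=\app\circ(u\circ(x_1,\dots,x_n),x_{n+1})$ is tracked by
$f\mapsto\eval\circ\ctup{f\circ\ctup{\pr_1,\dots,\pr_n},\pr_{n+1}}$. This functor is
isomorphic to $D_\to$.
\end{proof}

\subsection{The comparison icon}

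\begin{propn}\label{prop:unique}
There is exactly one compatible icon $F\To F'$.
\end{propn}
\begin{proof}
Mark every term by recursion. The atoms are already marked. Mark
$t\{u\}=t\circ u$ as a composite, the list $u$ being marked through its entries. Give
$It$ the unique marking for which $\co_t:EIt\To t$ is good; it exists by (G2) and
Lemma~\ref{lem:elim}.

Every rewrite is then good, by induction.
\begin{itemize}
\item Surfaces are good because $F$ and $F'$ agree on $\cG$.
\item Identities, composites, substitutions and formal inverses are covered by (G1)
and Lemma~\ref{lem:lists}.
\item The rewrites $\varrho$ and $\co$ are good by construction. The rewrites
$\iota=\br^{-1}$ and $\assoc=\ba$ are good by (G1) and parts (2) and (3) of
Lemma~\ref{lem:lists}.
\item If $\alpha$ is good then so is $E\alpha^\dagger=\co^{-1}\vc\alpha$, and hence so is
$\alpha^\dagger$, by Lemma~\ref{lem:elim}.
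\end{itemize}
On $\cS$, where $H=F$ and $K=F'$, the markings are thus natural. They respect
identities and composites by construction and Lemma~\ref{lem:lists}(1), so they
form an icon. Its components at $c$ and $\pi_k$ are identities. So is its component
at $\ev=\app\circ p$. Indeed, for $M=H,K$ the 2-cell
$\phi_M:M\app\circ Mp\To M\ev$ is not needed to compute it: see the next paragraph.

Any icon $\theta:F\To F'$ yields markings $\theta_{Qt}$ that form an icon $H\To K$.
They respect identities and composites and make every 2-cell good. They therefore
obey the recursive clauses above, and are determined by their values on atoms.
For the icon just constructed, we claim that $\theta_{Qt}$ is the original marking
of $t$, for every term $t$ in any context $\Gamma$. This is clear if $\Gamma$ is unary.
Otherwise $Qt=t\circ p_\Gamma$. The two markings of $p_\Gamma$ agree, by
Lemma~\ref{lem:lists}: its entries $\pi_k$ are marked by identities in both, and the
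markings of the variables $x_k$ agree by naturality of $\theta$ at
$\varrho^{(k)}$. The two markings of the unary term $t\circ p_\Gamma$ agree as well. The
operation $-\circ p_\Gamma$ is tracked by the equivalence $-\circ Kp_\Gamma$, so
Lemma~\ref{lem:cancel} proves the claim. In particular
$\theta_{\ev}=\theta_{Q\app}$ is the identity, and the icon is compatible.

Finally, if $\theta$ is any compatible icon then $\theta_{Qt}$ takes the prescribed
value on every atom, using naturality at $\varrho^{(k)}$ for the variables. So it
agrees with the marking constructed above on all terms, and in particular on $\cS$.
\end{proof}

\section{The freeness universal property}

A strict CC-pseudofunctor must preserve substitution in unary contexts, but nothing
forces it to do so in longer ones. This is why $(\ast)$ fails.

\begin{exmp}\label{ex:counter}
Take one base type $X$ and no edges. Let $\cC$ be the 2-category of pointed sets and
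pointed maps, with exactly one 2-cell between any two parallel maps. Its cartesian
products are 2-categorical. Every functor between its hom-categories is an
equivalence, so we obtain pseudo-exponentials by taking $B^A$ to be a point and
$\eval$ to be the zero map. Let $hX$ have two elements, and consider the term
\[
j:=y\{y\mapsto x,\ z\mapsto x\}\qquad\text{in the context }x:X .
\]
For a pointed map $a:hX\to hX$, define $F_a$ on terms in unary contexts by
\[
F_ax=\Id,\quad F_a\pi_k=\pi_k,\quad F_a\pair(t_\bullet)=\tup{F_at_\bullet},\quad
F_a(t\{u_1\})=F_at\circ F_au_1,\quad F_aj=a .
\]
Send all remaining terms (the abstractions and the other non-unary substitutions) to
zero maps. The action on 2-cells is forced, and all equations between 2-cells hold.
We have $F_a\ev=0=\eval$, and $F_a$ preserves currying because there is only one map
into a point. So $a=\Id$ and $a=0$ give distinct strict CC-pseudofunctors extending
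$h$, whatever currying and counit are chosen in $\cS$.
\end{exmp}

The failure also occurs in $\mathbf{Cat}$. Let $hX$ be the free isomorphism, whose
swap functor is isomorphic to $\Id$. As in~\eqref{eq:adjust}, one may move the value
corresponding to $j$ from $\Id$ to the swap before applying
Proposition~\ref{prop:exist}.

What is missing from $(\ast)$ is a strictness requirement in longer contexts. In a
cartesian 2-category the 1-cell $m$ of Lemma~\ref{lem:D} is an isomorphism, and the
requirement can be put as follows.

\begin{defn}
Let $\cC$ be a cartesian 2-category with pseudo-exponentials. A strict
CC-pseudofunctor $F:\cS\to\cC$ is \emph{normal} if it sends cartesian rewrites to
identities and, for every term $\Gamma,A\vdash s:B$,
\begin{equation}\label{eq:normal}
FQ(I_\to s)=\lambda g\quad\text{and}\quad FQ(\co_s)=\epsilon_g\circ m,
\qquad\text{where }g:=FQs\circ m^{-1}.
\end{equation}
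\end{defn}

The equations~\eqref{eq:normal} are the clauses for abstraction in the semantics
of~\cite{FS}.

\begin{thm}\label{thm:main}
Let $\cG$ be a 2-graph whose nodes are the types, $\cC$ a CC-bicategory, and
$h:\cG\to\cC$ an interpretation.
\begin{enumerate}
\item There is a strict CC-pseudofunctor $h^\#:\cS\to\cC$ with $h^\#\circ\inc=h$.
\item Any two such pseudofunctors, and more generally any two extensions of $h$, are
related by a unique compatible icon.
\item If $\cC$ is a cartesian 2-category with pseudo-exponentials, there is exactly
one normal strict CC-pseudofunctor extending $h$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are Propositions~\ref{prop:exist} and~\ref{prop:unique}.

For (3), the structural 2-cells of Lemma~\ref{lem:subst} are identities
and~\eqref{eq:adjust} requires no change. So $\sem-$ sends cartesian rewrites to
identities, and $h^\#Q=\sem-$ on terms and rewrites. In case (b) of
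Proposition~\ref{prop:exist}, make the choice prescribed by~\eqref{eq:normal}. In case
(a) we have $m=\Id$ and $\sem s=\sem t$, so~\eqref{eq:solve} gives~\eqref{eq:normal}.
Hence $h^\#$ is normal.

Conversely, let $F$ be normal. Then $H=FQ$ is strict and sends cartesian rewrites to
identities. Applying this to $\varrho$ and $\varpi$ gives $Hx_k=\pr_k$,
$H(u_\bullet)=\ctup{Hu_\bullet}$ and $H\pair(t_\bullet)=\tup{Ht_\bullet}$. By naturality
of $\varrho$, the second equation also holds for lists of rewrites. It follows that
$HE=DH$, so $H$ preserves transposes by (E4). Together with~\eqref{eq:normal}, these
are the clauses defining $\sem-$. By induction $H=\sem-$, and therefore $F=h^\#$.
\end{proof}

Alternatively, one can restrict the terms. Let $\cS_0$ be the locally full
sub-bicategory of $\cS$ whose 1-cells are generated from the edges, identities,
$\pi_k$ and $\ev$ by $\circ$, $\pair$ and $\cur$. It is a CC-bicategory, and the
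inclusion $J:\cS_0\to\cS$ is a strict CC-pseudofunctor.

\begin{cor}\label{cor:free}
The inclusion $J$ is a biequivalence. Every interpretation of $\cG$ in a
CC-bicategory $\cC$ extends to exactly one strict CC-pseudofunctor $\cS_0\to\cC$.
\end{cor}
\begin{proof}
Let $\theta$ be the compatible icon between two strict CC-pseudofunctors on $\cS$
extending the same interpretation. Naturality at $\varpi$ and at $\epsilon$ gives
$\theta_{\pair(t_\bullet)}=\tup{\theta_{t_\bullet}}$ and
$\theta_{\cur(t)}=\lambda\theta_t$. By induction $\theta$ is the identity on the 1-cells
of $\cS_0$, so the two pseudofunctors agree on $\cS_0$.

Theorem~\ref{thm:main} gives a strict CC-pseudofunctor $R:\cS\to\cS_0$ extending $\inc$,
and an icon $JR\cong\id$. By the previous paragraph $RJ=\id$, so $J$ is a
biequivalence. The composite $h^\#J$ extends $h$. If strict CC-pseudofunctors
$F,F':\cS_0\to\cC$ both extend $h$, then $FR$ and $F'R$ agree on $\cS_0$, whence
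$F=FRJ=F'RJ=F'$.
\end{proof}

Thus $\cS_0$ is the free cartesian closed bicategory on $\cG$ in the strict sense, and
every term of $\lang$ in a unary context is isomorphic to one of its 1-cells.

\end{document}
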